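\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\KG}{KG}
\newcommand{\kgs}{\KG^r(n,k)_{s\text{-stable}}}

\title{The chromatic number of stable Kneser hypergraphs,\\ up to one color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meunier conjectured in 2011 that the $r$-uniform Kneser hypergraph of the $s$-stable $k$-subsets of $[n]$ has chromatic number $\lceil N/(r-1)\rceil$, where $N=n-\max\{r,s\}(k-1)$. For $s>r\ge 3$ this was known only in a few special families. We prove that the formula is correct up to one color for all values of the parameters. If the interval $[r,s]$ contains a prime, we prove that it is exact unless $N\equiv 1\pmod{r-1}$. We also prove it for all $r$ and $s$ once $n$ exceeds an explicit bound that is cubic in $k$. The main tool is a shellable complex of periodic sequences of permutations.
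\end{abstract}

\section{Introduction}

\subsection{Meunier's conjecture and main results}

Except where we say otherwise, $k,r,s\ge 2$ are integers, and $[n]=\{1,\dots,n\}$. The {\em matching number} $\nu(\cF)$ of a family of sets $\cF$ is the largest number of pairwise disjoint members of $\cF$. The {\em Kneser hypergraph} $\KG^r(\cF)$ has vertex set $\cF$, and its edges are the $r$-tuples of pairwise disjoint members. A coloring of $\KG^r(\cF)$ is therefore proper exactly when every color class has matching number at most $r-1$. As usual, $\chi$ denotes the chromatic number.

For the family of all $k$-subsets of $[n]$, with $n\ge rk$, the chromatic number is $\lceil (n-r(k-1))/(r-1)\rceil$. This is due to Lov\'asz~\cite{Lovasz} for $r=2$ and to Alon, Frankl and Lov\'asz~\cite{AFL} in general.

A set $A\subseteq[n]$ is {\em $s$-stable} if $s\le |i-j|\le n-s$ for all distinct $i,j\in A$. We write $\kgs$ for the Kneser hypergraph of the $s$-stable $k$-subsets of $[n]$. Schrijver~\cite{Schrijver} proved that $\chi(\KG^2(n,k)_{2\text{-stable}})=n-2k+2$ for $n\ge 2k$. Ziegler~\cite{Ziegler} and Alon, Drewnowski and {\L}uczak~\cite{ADL} proposed an extension to $r=s>2$, and Meunier proposed a formula for all $r$ and $s$.

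\begin{conjecture}[Meunier \cite{Meunier}]\label{conj}
Let $n\ge\max\{r,s\}k$ and $N=n-\max\{r,s\}(k-1)$. Then
$$\chi(\kgs)=\left\lceil \frac{N}{r-1}\right\rceil .$$
\end{conjecture}

The upper bound is known. For $s\le r$ it follows from~\cite{AFL}. For $s\ge r$ every $s$-stable $k$-set $A$ has $\min A\le N$, and we may give $A$ the color $\lceil \min A/(r-1)\rceil$.

For graphs, the conjecture holds when $s$ is even~\cite{Chen}, when $k=2$~\cite{DMM}, and when $s\ge4$ and $n$ is large~\cite{Jonsson}. Chen, Parker and Zerbib~\cite{CPZ} recently proved it for $s=3$, when $k=3$ or $n\ge k^3+3k^2$. For hypergraphs, it holds when $r=s$ is a power of two~\cite{ADL}, and in several ranges where $s$ is much smaller than $r$; see Frick~\cite{Frick} and Liu, Turevskii, Wang and Yan~\cite{LTWY}. Little is known when $s>r\ge3$. The closest earlier work is that of Daneshpajouh~\cite{Daneshpajouh}. He proved the conjecture for $(r,s)=(2^{m+1},3\cdot 2^m)$, $m\ge1$, when $k=2$ or when $N$ lies in certain residue classes modulo $r-1$, and for $(r,s,k)=(4,5,2)$ when $3\nmid n$.

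Our first result has no restriction on the parameters. In the three theorems below, $n$ and $N$ are as in Conjecture~\ref{conj}.

\begin{theorem}\label{thm:one}
For all $k,r,s\ge2$,
$$\chi(\kgs)\ge\left\lceil \frac{N}{r-1}\right\rceil-1 .$$
\end{theorem}

For most pairs with $s\ge r$ we obtain the exact value outside a single residue class.

\begin{theorem}\label{thm:prime}
Suppose that there is a prime $p$ with $r\le p\le s$. Then
$$\chi(\kgs)\ge\left\lceil \frac{N-1}{r-1}\right\rceil .$$
In particular, Conjecture~\ref{conj} holds whenever $N\not\equiv1\pmod{r-1}$.
\end{theorem}

Such a prime exists whenever $s>4r/3$ (see Section~\ref{sec:main}). For large $s$ it exists as soon as $r\le s-s^{0.525}$, by a theorem of Baker, Harman and Pintz~\cite{BHP}.

The third result extends the large-$n$ theorems of~\cite{Jonsson,CPZ} to every uniformity, although for $r=2$ their thresholds are better than ours. The case $s<r$ follows from the case $s=r$, so we state it for $s\ge r$.

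\begin{theorem}\label{thm:large}
Let $s\ge r$ and $n_0=2k(rk^2+s)$. Conjecture~\ref{conj} holds for all $n\ge sn_0$. If there is a prime $p$ with $r\le p\le s$, it holds for all $n\ge n_0$.
\end{theorem}

We do not settle Conjecture~\ref{conj} in full. Outside the ranges of Theorems~\ref{thm:prime} and~\ref{thm:large}, our results leave two possible values for the chromatic number. This includes the case of graphs with $s$ odd and $n$ small, since for $r=2$ the excluded residue class contains every $n$.

\subsection{A theorem for $\vec s$-stable sets}

Let $\vec s=(s_1,\dots,s_k)$ be a vector of positive integers. Following Daneshpajouh and Oszt\'enyi~\cite{DO}, we call a set $\{x_1<\dots<x_k\}\subseteq[n]$ {\em $\vec s$-stable} if $x_{i+1}-x_i\ge s_i$ for $i<k$ and $x_k-x_1\le n-s_k$. They proved that the Kneser graph of these sets has chromatic number $n-\sum_{i<k}s_i$, provided that this number is at least $2$, that $s_1,\dots,s_{k-1}\ge2$, and that $s_k\le2$. The case $\vec s=(3,\dots,3,2)$ is the topological input in~\cite{CPZ}. We prove the following version, in which the last gap may be large.

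\begin{theorem}\label{thm:vector}
Let $p$ be a prime and let $q\ge p$. Suppose that $s_1,\dots,s_{k-1}\ge q$, that $s_k\le q-1$, and that $N:=n-\sum_{i<k}s_i\ge q$. If the $\vec s$-stable $k$-subsets of $[n]$ are covered by families $\cF_1,\dots,\cF_t$, each with matching number less than $p$, then
$$\nu(\cF_1)+\dots+\nu(\cF_t)\ge N.$$
\end{theorem}

Thus the $r$-uniform Kneser hypergraph of these sets has chromatic number exactly $\lceil N/(r-1)\rceil$ for every $r\le p$. In particular, the formula of~\cite{DO} holds whenever $s_k<\min\{s_1,\dots,s_{k-1}\}$ and $N>s_k$. This gives a further partial answer to the question in~\cite{DO} about general vectors $\vec s$.

The proof uses the following complex. Fix $q\ge1$. A {\em state of level $i\in\Z$} is a vector $y\in\Z^q$ whose entries are $i+1,\dots,i+q$ in some order. We write $\ell(y)=i$. States are ordered coordinatewise, and $y+L$ denotes the state obtained by adding $L$ to each coordinate. For $L\ge1$, let $\sfT(q,L)$ be the simplicial complex whose vertices are the states of levels $0,\dots,L-1$, and whose faces are the chains
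$$y^0<y^1<\dots<y^m\qquad\text{with}\qquad y^m\le y^0+L.$$
The symmetric group $S_q$ acts on $\sfT(q,L)$ by permuting coordinates.

\begin{theorem}\label{thm:shell}
The complex $\sfT(q,L)$ is pure of dimension $L-1$ and shellable. In particular, it is $(L-2)$-connected.
\end{theorem}

Each point of $\sfT(q,L)$ will describe $q$ disjoint stable sets, one for each coordinate. The chain condition controls the first $k-1$ gaps of these sets, and the condition $y^m\le y^0+L$ controls the gap that wraps around the cycle.

\subsection{Paper organization}

Theorem~\ref{thm:shell} is proved in Section~\ref{sec:shell}, and Theorem~\ref{thm:vector} is derived from it in Section~\ref{sec:vector}. Section~\ref{sec:red} contains the reduction lemmas, which handle pairs $r\le s$ with no prime between them. Theorems~\ref{thm:one}, \ref{thm:prime} and~\ref{thm:large} are proved in Section~\ref{sec:main}.

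\section{Proof of Theorem \ref{thm:shell}}\label{sec:shell}

We first describe how to pass from one level to the next. For states $y<z$ let
$$D(y,z)=\{j\in[q]: y_j<z_j\}.$$
Let $y$ have level $i$, and let $S\subseteq[q]$ contain the index of the entry $i+1$. Write $v_1<\dots<v_m$ for the entries $y_j$ with $j\in S$, and put $v_{m+1}=i+q+1$. Replacing each $v_e$, $e\le m$, by $v_{e+1}$ gives a state $y^S>y$ of level $i+1$, with $D(y,y^S)=S$.

Every state $w>y$ of level $i+1$ arises in this way, with $S=D(y,w)$. Indeed, the entries of $w$ indexed by $S$ are $v_2,\dots,v_{m+1}$, and each of these coordinates has increased. So $v_m$ must have become $v_{m+1}$, then $v_{m-1}$ must have become $v_m$, and so on.

The {\em height} of a state $y$ is $h(y)=y_1-\ell(y)\in[q]$. Suppose that $1\le a<q$ and $h(y)\ge a$. If $h(y)=a$, let $U_a(y)=\{u\}$, where $u$ is the index with $y_u=y_1+1$. If $h(y)>a$, let $U_a(y)=\emptyset$. Set
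$$D_a(y,z)=D(y,z)\setminus U_a(y).$$

\begin{lemma}\label{lem:step}
Let $y<z$ be states.
\begin{enumerate}
\item[(i)] We have $y^{D(y,z)}\le z$.
\end{enumerate}
Suppose in addition that $\ell(z)\ge\ell(y)+2$, that $1\le a<q$, and that $h(y),h(z)\ge a$.
\begin{enumerate}
\item[(ii)] The state $w=y^{D_a(y,z)}$ satisfies $y<w<z$ and $h(w)>a$.
\item[(iii)] Every state $w'$ of level $\ell(y)+1$ with $y<w'<z$ and $h(w')>a$ satisfies $D(y,w')\subseteq D_a(y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=\ell(y)$ and $D=D(y,z)$. All entries of $z$ exceed $i+1$, so $D$ contains the index of the entry $i+1$ of $y$. This index is not in $U_a(y)$, so $y^D$ and $w$ are defined.

(i) Let $j\in D$. Either $z_j\ge i+q+1$, or $z_j=y_l$ for some $l\ne j$. In the second case $z_l\ne y_l$, so $l\in D$. In both cases the new entry in coordinate $j$ is at most $z_j$.

(ii) Suppose first that $h(y)>a$. Then $w=y^D<z$ by (i). If $1\in D$, then $w_1\ge y_1+1$ and $h(w)\ge h(y)>a$. If $1\notin D$, then $w_1=z_1$, and $h(w)>h(z)\ge a$ because $\ell(w)<\ell(z)$.

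Now suppose that $h(y)=a$, and let $U_a(y)=\{u\}$. We have $z_1\ge a+i+2=y_1+2$, so $1\in D$. Outside the coordinates $1$ and $u$, the states $w$ and $y^D$ agree, and $w_u=y_u\le z_u$. Since $z_1\ne y_u$, the argument in (i) shows that $w_1\le z_1$. Hence $w<z$. Finally, $w_1\ge y_1+2$ because $u\notin D_a(y,z)$, and so $h(w)>a$.

(iii) Clearly $D(y,w')\subseteq D$. If $h(y)=a$, then $w'_1\ge y_1+2$. Since $w'=y^{D(y,w')}$, this forces $u\notin D(y,w')$.
\end{proof}

Recall that a pure complex is {\em shellable} if its facets have a linear order $\prec$ with the following property: whenever $F'\prec F$, there is a facet $F''\prec F$ such that $F\setminus F''$ consists of a single vertex, and this vertex is not in $F'$. A shellable complex of dimension $d$ is $(d-1)$-connected~\cite{Bjorner}.

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
We identify each face with the chain formed by all translates of its vertices by multiples of $L$. By Lemma~\ref{lem:step}(i), such a periodic chain can be refined until it meets every level. So the complex is pure of dimension $L-1$, and its facets are the sequences $F=(x^i)_{i\in\Z}$ with
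$$\ell(x^i)=i,\qquad x^i<x^{i+1},\qquad x^{i+L}=x^i+L.$$
Write $S_i=D(x^{i-1},x^i)$. A facet is determined by one state $x^{i_0}$ and the sets $S_{i_0+1},\dots,S_{i_0+L}$.

If $L=1$ the complex has dimension $0$, and if $q=1$ it is a simplex. We assume that $L,q\ge2$ and use induction on $q$. For a facet $F$, let $a(F)$ be the least height of a vertex of $F$, and let $M(F)$ be the set of vertices of $F$ that have this height. We order the facets as follows.
\begin{itemize}
\item Facets with larger $a(F)$ come first.
\item Deleting the first coordinate identifies the facets with $a(F)=q$ with the facets of $\sfT(q-1,L)$. We put them in a shelling order.
\item For each $a<q$, we list the possible sets $M$ in order of nondecreasing size, and order the facets with $a(F)=a$ by the position of $M(F)$ in this list.
\item For each such $M$ we fix a state $x^{i_0}\in M$, and order the facets with $M(F)=M$ lexicographically by $(S_{i_0+1},\dots,S_{i_0+L})$. Here subsets of $[q]$ are compared in a fixed linear order in which larger sets come first.
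\end{itemize}

Let $F'=(x'^i)$ precede $F=(x^i)$. If $a(F)=q$, the required facet $F''$ exists by induction. So assume that $a:=a(F)<q$. For $l\in\Z$, let $F[l]$ be obtained from $F$ by replacing $x^l$ with the state
$$(x^{l-1})^{D_a(x^{l-1},\,x^{l+1})},$$
and making the same replacement in all translates. By Lemma~\ref{lem:step}(ii), $F[l]$ is a facet and the inserted state has height greater than $a$. It suffices to find $l$ such that $x^l\notin F'$ and $F[l]\prec F$.

\textbf{Case 1.} Some $x^l\in M(F)$ is not in $F'$. Then either $a(F[l])>a$, or $M(F[l])=M(F)\setminus\{x^l\}$. In both cases $F[l]\prec F$.

\textbf{Case 2.} $M(F)\subseteq F'$. Since $F'\prec F$, this forces $a(F')=a$ and $M(F')=M(F)$. So $F$ and $F'$ are compared lexicographically, starting from a common state $x^{i_0}$. Let $i\ge i_0$ be least with $x^{i+1}\ne x'^{i+1}$, and let $j>i$ be least with $x^j=x'^j$. Then $i+2\le j\le i_0+L$. For $i<l<j$, the states $x^l$ and $x'^l$ are different, so both have height greater than $a$.

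Suppose that $F[l]=F$ for all $i<l<j$. Since $D(x^{l-1},x^{l+1})=S_l\cup S_{l+1}$, this means that
$$S_{i+1}=(S_{i+1}\cup S_{i+2})\setminus U_a(x^i)\qquad\text{and}\qquad S_{i+2}\supseteq S_{i+3}\supseteq\dots\supseteq S_j.$$
Hence $D(x^i,x^j)=S_{i+1}\cup S_{i+2}$, and so $S_{i+1}=D_a(x^i,x^j)$. By Lemma~\ref{lem:step}(iii), the set $D(x^i,x'^{i+1})$ is contained in $S_{i+1}$, and the containment is proper because $x'^{i+1}\ne x^{i+1}$. This contradicts $F'\prec F$.

Therefore $F[l]\ne F$ for some $i<l<j$. The facet $F[l]$ has the same set $M$ and the same sets $S_{i_0+1},\dots,S_{l-1}$ as $F$. By Lemma~\ref{lem:step}(iii), its $l$-th set properly contains $S_l$. So $F[l]\prec F$, and $x^l\notin F'$.
\end{proof}

\section{Proof of Theorem \ref{thm:vector}}\label{sec:vector}

We will use the following theorem; see also~\cite[Section 6.2]{Matousek}.

\begin{theorem}[Dold \cite{Dold}]\label{thm:dold}
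Let $G$ be a nontrivial finite group, let $X$ be an $m$-connected $G$-space, and let $Y$ be a finite $G$-complex of dimension at most $m$ on which $G$ acts freely. Then there is no equivariant map $X\to Y$.
\end{theorem}

Let $\vec s$, $q$ and $N$ be as in Theorem~\ref{thm:vector}. Put $L=N-q+1\ge1$, and let $X$ be the geometric realization of $\sfT(q,L)$. For $m\in[k]$ put $\sigma_m=s_1+\dots+s_{m-1}$. The entries of a vertex $y$ are $q$ consecutive integers in $[N]$, and $\sigma_{m+1}-\sigma_m\ge q$. Hence
\begin{equation}\label{eq:distinct}
\text{the $qk$ numbers $y_j+\sigma_m$, for $j\in[q]$ and $m\in[k]$, are distinct elements of $[n]$.}
\end{equation}

Let $\lambda\in X$ have support $y^0<\dots<y^e$ and barycentric coordinates $\lambda_0,\dots,\lambda_e>0$. Cut the real interval $[0,n+1]$, from left to right, into closed intervals $I(y^0),\dots,I(y^e)$, where $I(y^i)$ has length $(n+1)\lambda_i$. For $j\in[q]$, let $B_j(\lambda)$ be the set of all $x\in[n]$ for which there is an $m\in[k]$ such that
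$$x=y_j+\sigma_m\quad\text{for every $y$ in the support of $\lambda$ with $x\in I(y)$.}$$
There are one or two such vertices $y$. The group $S_q$ preserves levels, so permuting coordinates permutes the sets $B_j(\lambda)$ accordingly.

\begin{lemma}\label{lem:sets}
For every $\lambda\in X$ the following hold.
\begin{enumerate}
\item[(i)] The sets $B_1(\lambda),\dots,B_q(\lambda)$ are pairwise disjoint.
\item[(ii)] Each $B_j(\lambda)$ contains an $\vec s$-stable $k$-set.
\item[(iii)] For all $\mu$ in a neighborhood of $\lambda$, we have $B_j(\lambda)\subseteq B_j(\mu)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $x\in[n]$ lies in some interval $I(y)$. By \eqref{eq:distinct}, at most one pair $(j,m)$ satisfies $x=y_j+\sigma_m$.

(ii) For $m\in[k]$, let $y(m)$ be the first vertex $y$ of the support for which $y_j+\sigma_m$ is strictly less than the right endpoint of $I(y)$. It exists because the last right endpoint is $n+1$. Put $x_m=y(m)_j+\sigma_m$.

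We claim that $x_m\in B_j(\lambda)$. If $y(m)=y^0$, then $x_m$ is an interior point of $I(y^0)$ and the claim is clear. Otherwise let $y'$ be the predecessor of $y(m)$ in the support, and let $\xi$ be the common endpoint of their intervals. By the choice of $y(m)$,
$$x_m\ge y'_j+\sigma_m\ge\xi .$$
So either $x_m$ is an interior point of $I(y(m))$, or $x_m=\xi=y'_j+\sigma_m$. The claim follows in both cases.

Since $\sigma_m$ increases with $m$, we have $y(1)\le\dots\le y(k)$. Therefore $x_{m+1}-x_m\ge s_m$ for $m<k$. The definition of $\sfT(q,L)$ gives $y(k)\le y(1)+L$, and so
$$x_k-x_1\le\sigma_k+L=n-(q-1)\le n-s_k .$$

(iii) If $\mu$ is close to $\lambda$, then the support of $\mu$ contains that of $\lambda$, and the intervals of their common vertices differ only slightly. Let $x\in B_j(\lambda)$. If $x$ is an interior point of an interval $I(y)$ of $\lambda$, it remains an interior point of the interval of $y$ for $\mu$, so $x\in B_j(\mu)$. Otherwise $x$ is the common endpoint of $I(y')$ and $I(y)$, where $y'<y$ and $y'_j=y_j$. Every vertex $w$ whose interval for $\mu$ contains $x$ satisfies $y'\le w\le y$. Hence $w_j=y_j$, and again $x\in B_j(\mu)$.
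\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Write $\nu_c=\nu(\cF_c)$. For $j\in[q]$ and $c\in[t]$, let $O_{j,c}$ be the set of all $\lambda\in X$ such that $B_j(\lambda)$ contains a member of $\cF_c$. By Lemma~\ref{lem:sets}, these sets are open, the sets $O_{j,1},\dots,O_{j,t}$ cover $X$ for each $j$, and each point lies in at most $\nu_c$ of the sets $O_{1,c},\dots,O_{q,c}$.

Fix an $S_q$-invariant metric on $X$. Let $g_{j,c}(\lambda)$ be the distance from $\lambda$ to $X\setminus O_{j,c}$, taken to be $1$ if this complement is empty. Normalizing the vector $(g_{j,1},\dots,g_{j,t})$ gives a continuous map $f_j$ from $X$ to the simplex $\Delta$ with vertex set $[t]$. The map $f=(f_1,\dots,f_q)\colon X\to\Delta^q$ is $S_q$-equivariant.

The image of $f$ lies in the subcomplex $Y\subseteq\Delta^q$ formed by the products of faces $C_1\times\dots\times C_q$ in which each $c\in[t]$ is a vertex of at most $\nu_c$ of the $C_j$. Such a product has dimension $\sum_j(|C_j|-1)$, so
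$$\dim Y\le\nu_1+\dots+\nu_t-q .$$
Let $\Z_p\subseteq S_q$ permute the first $p$ coordinates cyclically. A fixed point of $\Z_p$ in $Y$ would have $p$ equal coordinates, which would give $\nu_c\ge p$ for some $c$. So $\Z_p$ acts freely on $Y$. By Theorem~\ref{thm:shell}, $X$ is $(L-2)$-connected, and Theorem~\ref{thm:dold} gives $\dim Y\ge L-1=N-q$. (For $L=1$ this says only that $Y$ is nonempty.) Hence $\nu_1+\dots+\nu_t\ge N$.
\end{proof}

Deriving the bound from the dimension of such a complex $Y$ follows Sarkaria's approach to Kneser-type theorems~\cite{Sarkaria}.

\section{Reduction lemmas}\label{sec:red}

A set of integers is {\em almost $b$-stable} if any two of its elements differ by at least $b$. These sets were introduced in~\cite{Meunier}, and their Kneser graphs were treated by Chen~\cite{Chen2}. The proofs in this section use the product argument of~\cite{AFL}, which was adapted to stable sets in~\cite{ADL,Meunier,Daneshpajouh}.

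\begin{lemma}\label{lem:path}
Let $b\ge1$ and $n\ge b(k-1)+(b-1)t+1$. In every $t$-coloring of the almost $b$-stable $k$-subsets of $[n]$, some color contains $b$ pairwise disjoint sets.
\end{lemma}

\begin{proof}
The case $b=1$ is trivial. If $b$ is prime, apply Theorem~\ref{thm:vector} with $p=q=b$ and $\vec s=(b,\dots,b,1)$.

Now let $b=b_1b_2$ with $b_1,b_2\ge2$, and use induction. Put $K=b_2(k-1)+(b_2-1)t+1$. Let $B\subseteq[n]$ be an almost $b_1$-stable $K$-set, and identify it with $[K]$ in increasing order. The almost $b_2$-stable subsets of $[K]$ are then almost $b$-stable subsets of $[n]$. So $B$ contains $b_2$ pairwise disjoint $k$-sets of one color, and we give $B$ that color. Since
$$b_1(K-1)+(b_1-1)t+1=b(k-1)+(b-1)t+1\le n,$$
there are $b_1$ pairwise disjoint sets $B$ of the same color. Together they contain the required $b$ sets.
\end{proof}

\begin{lemma}\label{lem:asym}
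If the almost $s$-stable $k$-subsets of $[n]$ are covered by families $\cF_1,\dots,\cF_t$, each with matching number at most $s-1$, then $\sum_c\nu(\cF_c)\ge n-s(k-1)$.
\end{lemma}

\begin{proof}
Suppose not. For each $c\in[t]$, append $s-1-\nu(\cF_c)$ new points of color $c$ to the end of $[n]$. The enlarged ground set has at least $s(k-1)+(s-1)t+1$ points. Color an almost $s$-stable $k$-set that contains a new point with the color of one such point. Color each of the other sets with the index of a family that contains it. Every color class now has matching number at most $s-1$, contrary to Lemma~\ref{lem:path}.
\end{proof}

Given a coloring of the $s$-stable $k$-subsets of $[n]$ and a set $W\subseteq[n]$, we write $\nu_c(W)$ for the matching number of the family of sets of color $c$ that are contained in $W$.

\begin{lemma}\label{lem:close}
Let $r\le s\le 4r/3$, $n\ge sk$ and $N=n-s(k-1)$. If $\kgs$ has a proper $t$-coloring, then $(r-1)(t+1)\ge N$.
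\end{lemma}

\begin{proof}
Suppose that $(r-1)(t+1)<N$. The hypergraph has an edge, so $t\ge2$. Put
$$n'=s(k-1)+(r-1)t+1\le n-(r-1).$$
Append $(s-r)t$ new points to the end of $[n']$, and split them into sets $V_1,\dots,V_t$ of size $s-r$. We obtain an ordered set $\Omega$ with $s(k-1)+(s-1)t+1$ points. For $B\subseteq\Omega$, let $B^\circ=B\cap[n']$ and
$$\mu_c(B)=\nu_c(B^\circ)+|B\cap V_c| .$$
The values of $\mu_c$ on pairwise disjoint sets add up to at most $(r-1)+(s-r)=s-1$.

Write $s=ab$ with $a$ prime, and put $K=a(k-1)+(a-1)t+1$.

\textbf{Claim.} Every almost $b$-stable $K$-subset $B$ of $\Omega$ satisfies $\mu_c(B)\ge a$ for some $c$.

Suppose that $\mu_c(B)\le a-1$ for all $c$, and let $v=|B\setminus B^\circ|$. The new points are consecutive and $s-r\le s/4$, so
$$v\le\left\lceil\frac{(s-r)t}{b}\right\rceil\le\left\lceil\frac{at}{4}\right\rceil\le(a-1)(t-1).$$
The last inequality uses $a\le2(a-1)$ and $t\le2(t-1)$. Thus $|B^\circ|=a(k-1)+N'$, where $N'=(a-1)t+1-v\ge a$. Moreover,
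\begin{equation}\label{eq:inner}
\nu_c(B^\circ)\le a-1\ \text{ for all }c,\qquad\text{and}\qquad\sum_c\nu_c(B^\circ)\le(a-1)t-v=N'-1 .
\end{equation}

Let $g=a-1$ if $a$ is odd, and let $g=2$ if $a=2$. Identify $B^\circ$ with $[|B^\circ|]$ in increasing order, and let $A$ be an $(a,\dots,a,g)$-stable $k$-subset of it. Viewed in $[n]$, consecutive elements of $A$ differ by at least $ab=s$. At least $g-1$ elements of $B^\circ$ lie before $\min A$ or after $\max A$. Hence $\max A-\min A\le n'-1-(g-1)b$, and
$$n-(\max A-\min A)\ge r+(g-1)b .$$
If $a$ is odd, the right side is $r+s-2b$, and $2b\le 2s/3\le r$. If $a=2$, it is $r+s/2$. In both cases it is at least $s$. So every such set $A$ is $s$-stable in $[n]$, and has a color. Now \eqref{eq:inner} contradicts Theorem~\ref{thm:vector} with $p=q=a$ if $a$ is odd, and it contradicts Schrijver's theorem if $a=2$. This proves the claim.

Give each almost $b$-stable $K$-set $B\subseteq\Omega$ a color $c$ with $\mu_c(B)\ge a$. Since $|\Omega|=b(K-1)+(b-1)t+1$, Lemma~\ref{lem:path} yields $b$ pairwise disjoint sets of the same color $c$. Their values of $\mu_c$ add up to at least $ab=s$, a contradiction.
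\end{proof}

\section{Proof of Theorems \ref{thm:one}, \ref{thm:prime} and \ref{thm:large}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Take a proper $t$-coloring of $\kgs$. If $n=sk$, the residue classes modulo $s$ are $s$ pairwise disjoint $s$-stable $k$-sets, and so $(r-1)t\ge s=N$.

Suppose that $n>sk$. Every $(s,\dots,s,s-1)$-stable subset of $[n-1]$ is an $s$-stable subset of $[n]$. Each color class has matching number at most $r-1<p$, and $N-1\ge s$. So Theorem~\ref{thm:vector}, with $q=s$, gives
\begin{equation}\label{eq:delete}
\sum_c\nu_c([n-1])\ge N-1 .
\end{equation}
The left side is at most $(r-1)t$, which proves the bound. It equals the conjectured value unless $r-1$ divides $N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $s<r$, every $r$-stable set is $s$-stable, and $N$ is the same as for $s=r$. So we may assume that $s\ge r$. If $s\le4r/3$, we apply Lemma~\ref{lem:close}. If $s>4r/3$, the interval $[r,s]$ contains a prime. For $r\ge25$ this follows from Nagura's theorem that there is a prime between $r$ and $6r/5$~\cite{Nagura}, and for $r\le24$ it is checked directly. Theorem~\ref{thm:prime} then gives the result.
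\end{proof}

For Theorem~\ref{thm:large} we follow the strategy of~\cite{CPZ}: a counting argument finds points whose deletion weakens a color class, and a topological bound is applied to the remaining points. The counting step is the following lemma.

\begin{lemma}\label{lem:count}
Fix a proper coloring of $\kgs$. Let $W\subseteq[n]$ satisfy $\sum_c\nu_c(W)\le|W|$, and suppose that $\nu_c(W\setminus\{z\})=\nu_c(W)$ for every color $c$ and every $z\in W$. Then $|W|<n_0=2k(rk^2+s)$.
\end{lemma}

\begin{proof}
Fix a color $c$, and put $\nu=\nu_c(W)$. Choose $\nu$ pairwise disjoint sets of color $c$ in $W$. Every set $A\subseteq W$ of color $c$ contains one of their $\nu k$ points, say $z$. For each of these points $z$, choose also $\nu$ pairwise disjoint sets of color $c$ in $W\setminus\{z\}$. The set $A$ contains one of their $\nu k$ points as well. So there is a collection of at most $\nu^2k^2\le(r-1)k^2\nu$ pairs such that every set of color $c$ in $W$ contains one of them.

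Form a graph on $W$ whose edges are these pairs, for all colors, together with the pairs at cyclic distance less than $s$. It has at most $((r-1)k^2+s-1)|W|$ edges. Every $k$-subset of $W$ contains an edge, whether it is $s$-stable or not. By Tur\'an's theorem, a graph on $|W|$ vertices with average degree $\bar d$ has an independent set of size at least $|W|/(\bar d+1)$. Hence
$$|W|\le(k-1)\bigl(2(r-1)k^2+2s-1\bigr)<n_0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that there is a proper $t$-coloring with $(r-1)t<N$. Then $\sum_c\nu_c([n])\le N-1$.

Assume first that $[r,s]$ contains a prime and that $n\ge n_0$. By Lemma~\ref{lem:count}, deleting some point $z$ decreases one of the numbers $\nu_c([n])$. After a rotation we may assume that $z=n$. Then $\sum_c\nu_c([n-1])\le N-2$. Since $n>sk$, this contradicts \eqref{eq:delete}.

Now assume that $n\ge sn_0$. Let $W\subseteq[n]$ be minimal subject to
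\begin{equation}\label{eq:W}
|W|-\sum_c\nu_c(W)>s(k-1).
\end{equation}
Such a set exists, because $[n]$ satisfies \eqref{eq:W}. By minimality, deleting a point of $W$ decreases none of the numbers $\nu_c(W)$. So $|W|<n_0$ by Lemma~\ref{lem:count}, and one of the cyclic gaps between consecutive points of $W$ has length at least $s$. After a rotation we may assume that $\max W-\min W\le n-s$.

Identify $W$ with $[|W|]$ in increasing order. Every almost $s$-stable $k$-subset of $[|W|]$ is then an $s$-stable subset of $[n]$. Each color class has matching number at most $r-1\le s-1$, so Lemma~\ref{lem:asym} gives $\sum_c\nu_c(W)\ge|W|-s(k-1)$. This contradicts \eqref{eq:W}.
\end{proof}

\end{document}
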